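# Delayed self-regulation is a gradient-like process

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider delay equations $\dot x(t)=f(x(t),x(t-r))$ with $f$ monotone in the delayed variable and, more generally, unidirectional monotone feedback loops of any length, with or without delay. We construct a smooth Lyapunov functional for these systems without any symmetry assumption. It is the action of a convex Lagrangian plus nearest-neighbour boundary terms, and one Lagrangian serves all delays. Periodic solutions are critical points of this action. Under a condition on the equilibria alone, the action drops along every bounded entire orbit that is neither stationary nor periodic. In the scalar case, the Morse index of the action equals the unstable dimension of a periodic orbit, and we compute it from the slope of the delay map. For the Hutchinson equation, every bounded solution obeys one planar predator-prey law, up to any given error, outside a set of times of total length $O(1+r)$.

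## 1 Introduction

In the logarithmic variable $x=\log N$, Hutchinson's population model $\dot N(t)=N(t)(1-N(t-r))$ becomes a delay differential equation (DDE) with monotone feedback,

$$\dot x(t)=f(x(t),x(t-r)),\qquad \partial_2f\ne0.\tag{1.1}$$

This is the case $n=1$ of the monotone feedback loop

$$\dot x_i=f_i(x_i,x_{i+1}),\quad 0\le i<n,\qquad x_n(t):=x_0(t-r),\qquad r\ge0.\tag{1.2}$$

Throughout, $f_i\in C^\infty(\mathbb R^2)$ and $\partial_2f_i$ has a constant sign $\sigma_i=\pm1$. The Goodwin oscillator and the repressilator are loops of this kind. A loop with a delay in every link reduces to (1.2) by shifting time in each component.

The global theory of (1.2) rests on an integer-valued Lyapunov function, the zero number [10, 12]. It yields Morse decompositions, Poincaré–Bendixson theorems [13, 14], and bounds on unstable dimensions [11].

Scalar parabolic equations have a zero number too. Under separated boundary conditions they also have a second structure: Zelenyak [17] and Matano [15] found a Lyapunov functional of action type, with a Lagrangian that is convex in the derivative. Versions exist for tridiagonal chains [2] and for reflection-symmetric parabolic equations on the circle [3].

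For (1.1) in the oscillatory regime, the comparable results we know require symmetry. Herz [6] used a Lyapunov functional to show that solutions of $\dot x=-h(x(t-1))$ approach the Kaplan–Yorke orbits when $h$ is an odd sigmoid. Variational methods for periodic solutions likewise assume oddness [4]. Conley's theorem [1] provides an abstract Lyapunov function for each fixed delay, but gives no information on its form.

Our starting point is a theorem of López-Nieto [9]. As $r$ varies, the curves $(x(t),x(t-r))$ of the periodic solutions of (1.1) foliate planar annuli and solve an integrable predator-prey system. That paper asks for a framework common to delay and parabolic equations. It also indicates that the slope of the delay along a branch should govern the unstable dimension. The exact relation was known under even-odd symmetry [8].

We show that the periodic solutions, taken over all delays, generate a Zelenyak–Matano functional for *all* solutions. For (1.1) it reads

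$$\mathcal E_r(x_t)=\int_{t-r}^tL(x(s),\dot x(s))\,ds+\Phi(x(t),x(t-r)).$$

The idea is to count the crossings of $x$ with a periodic solution belonging to an arbitrary delay, and to average over its phase and amplitude. As in Crofton's formula, the average is the integral of a local density. Averaged intersection numbers have been used before for Frenkel–Kontorova chains by Slijepčević [16].

Section 2 states the results. Section 3 continues periodic solutions locally. Section 4 constructs the functional and proves its dynamical and variational properties. Sections 5 and 6 treat the Morse index and the Hutchinson equation.

## 2 Main results

A *wave* is a nonconstant periodic solution $U$ of (1.2) for some $r\in\mathbb R$. We set $f_{j+n}=f_j$ and $U_{j+n}(t)=U_j(t-r)$, so that

$$\dot U_j=f_j(U_j,U_{j+1})\qquad\text{for all }j\in\mathbb Z.$$

Each component determines the next, so all components have the same minimal period $T$. The delay of a wave matters only modulo $T$. Following [9], we define the *cyclicity sets*

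$$\mathcal C_i:=\{(U_i(t),U_{i+1}(t)):\ U\text{ a wave},\ t\in\mathbb R\}\subset\mathbb R^2.$$

**Proposition 2.1 (Predator-prey reduction).** *The sets $\mathcal C_i$ are open. Each point of $\mathcal C_i$ determines the wave through it and its phase. The relation $\dot U_{i+1}=g_i(U_i,U_{i+1})$ defines a smooth function $g_i$ on $\mathcal C_i$, and $\sigma_i\partial_1g_i<0$.*

For $n=1$ this is due to [9]. We need it for all $n$, and our construction proves it along the way. The main result concerns arbitrary solutions.

**Theorem 2.2 (Lyapunov functional).** *There exist $L_i,\Phi_i\in C^\infty(\mathbb R^2)$, $n$-periodic in $i$ and independent of $r$, such that the functions*

$$D_i(u,v,p):=L_{i+1}(v,p)-L_i(u,f_i(u,v))-\partial_1\Phi_i(u,v)f_i(u,v)-\partial_2\Phi_i(u,v)\,p\tag{2.1}$$

*have the following properties.*

1. *$D_i\ge0$ on $\mathbb R^3$.*
2. *$L_i$ is convex in its second argument, and $\partial_2L_i(u,f_i(u,v))=-\partial_1\Phi_i(u,v)$.*
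3. *If $(u,v)\in\mathcal C_i$, then $\partial_2^2L_i(u,f_i(u,v))>0$, and $D_i(u,v,p)=0$ if and only if $p=g_i(u,v)$.*

*Consequently, for every $r\ge0$, the functional*

$$\mathcal E_r(x_t):=\int_{t-r}^tL_0(x_0(s),\dot x_0(s))\,ds+\sum_{i=0}^{n-1}\Phi_i(x_i(t),x_{i+1}(t))$$

*satisfies, along every solution of (1.2) and for $t\ge r$,*

$$\frac{d}{dt}\mathcal E_r(x_t)=-\sum_{i=0}^{n-1}D_i(x_i,x_{i+1},\dot x_{i+1})\le0.\tag{2.2}$$

Over the cyclicity sets, the dissipation therefore measures the failure of the predator-prey law. For $r=0$ the integral disappears, and $\sum_i\Phi_i(x_i,x_{i+1})$ is a Lyapunov function for the cyclic ODE.

To describe the orbits without dissipation, define the *gain* of an equilibrium as

$$\gamma:=\prod_{i=0}^{n-1}|\partial_2f_i|\Big/\prod_{i=0}^{n-1}|\partial_1f_i|\in(0,\infty],$$

with the derivatives evaluated at that equilibrium.

**Theorem 2.3 (Gradient-like dynamics).** *Assume that*

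**(G)** *at each equilibrium, either $\gamma>1$, or $\gamma<1$ and $\partial_1f_i<0$ for all $i$.*

*Then, for every $r\ge0$, a bounded entire solution along which $\mathcal E_r$ is constant is an equilibrium or a periodic solution. In particular, there are no homoclinic orbits and no heteroclinic cycles.*

If no component is autocatalytic, that is, if all $\partial_1f_i\le0$, then (G) only asks that $\gamma\ne1$. Some condition is needed, since the QRT example in [9] has homoclinic orbits.

A *state* consists of $\varphi\in C^1[-r,0]$ and numbers $u_1,\dots,u_{n-1}$. We put $u_0=\varphi(0)$ and $u_n=\varphi(-r)$, and regard $\mathcal E_r$ as a function on states, with free endpoints. For $r=0$ a state is a point of $\mathbb R^n$.

**Theorem 2.4 (Variational principle).** *Equilibria and states on periodic orbits of (1.2) are critical points of $\mathcal E_r$. Conversely, every critical point of $\mathcal E_r$ with $(u_0,u_1)\in\mathcal C_0$ lies on a periodic orbit of (1.2) at the delay $r$.*

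For $n=1$ we drop the index $i$. A wave then belongs to a smooth family $U^a$, parametrized by the amplitude $a=\max U^a$, with period $T(a)$ and *delay map* $r(a)$. The *unstable dimension* of a periodic orbit is the number of its Floquet multipliers outside the closed unit disc, counted with algebraic multiplicity.

**Theorem 2.5 (Morse index).** *Let $U$ be a periodic solution of (1.1) with delay $r>0$, minimal period $T$ and amplitude $a$, and let $N=\lceil2r/T\rceil$. Its unstable dimension equals the Morse index of $\mathcal E_r$ at $U$, and both equal*

$$\begin{cases}N-1,&r'(a)\ge0,\\ N,&r'(a)<0.\end{cases}$$

*The orbit is hyperbolic if and only if $r'(a)\ne0$. In particular, it is exponentially attracting if and only if $T>2r$ and $r'(a)>0$.*

The two possible values were known from [11]. The theorem decides between them, without the symmetry required in [8].

**Theorem 2.6 (Purely delayed feedback).** *Let $f(u,v)=-h(v)$ with $h'>0$ and $h(0)=0$. Then $\mathcal C=\mathbb R^2\setminus\{0\}$, and $g$ extends continuously by $g(0,0)=0$. For all $(u,v,p)\in\mathbb R^3$, we have $D(u,v,p)=0$ if and only if $p=g(u,v)$.*

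Because $L_i$ and $\Phi_i$ do not depend on $r$, we obtain an estimate that is uniform in the delay.

**Corollary 2.7.** *Let $K\subset\mathcal C_i$ be compact, or let $K=\mathbb R^2$ in the setting of Theorem 2.6. Given $R,\varepsilon>0$, there is a constant $C$ with the following property. For every $r\ge0$ and every global forward solution of (1.2) that is bounded by $R$, initial data included,*

$$\big|\{t\ge r:\ (x_i,x_{i+1})\in K,\ |\dot x_{i+1}-g_i(x_i,x_{i+1})|\ge\varepsilon\}\big|\le C(1+r).$$

*Proof.* The derivatives are bounded in terms of $R$, so $|\mathcal E_r(x_t)|\le C'(1+r)$ for $t\ge r$. At the times in question, compactness gives $D_i\ge c>0$, with $c$ independent of $r$. Integrate (2.2). ∎

**Example 2.8.** The Hutchinson equation has $h(v)=e^v-1$. Hence one continuous function $\Gamma=\log(1-g)$ satisfies

$$x(t-2r)\approx\Gamma(x(t),x(t-r))$$

for all delays and all solutions bounded by $R$. Over the whole future, the approximation fails for a total time of at most $C(1+r)$.

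**Example 2.9.** Let $f(u,v)=-F'(v)$ with $F$ even, superlinear and $F''>0$, and let $F^*$ be its Legendre transform. One admissible choice is

$$L(u,p)=F^*(p)-F(u),\qquad\Phi(u,v)=uv,\qquad D(u,v,p)=F^*(p)+F(u)-up.$$

Here $D\ge0$ is Young's inequality, and equality is the Kaplan–Yorke symmetry $x(t-2r)=-x(t)$. This is the odd case studied by Herz [6].

**Conclusion and discussion.** The DDE (1.1) shares both Lyapunov structures of a scalar parabolic equation. The periodic solutions play the part of the stationary profiles, and they solve the Euler–Lagrange equation of $L$.

The functional also applies to a variable delay $r(t)$. By (2.1),

$$\frac{d}{dt}\mathcal E_{r(t)}(x_t)=-(1-\dot r)\,D-\dot r\,H(x(t),\dot x(t)),\qquad H(u,p):=p\,\partial_2L-L.$$

So bounded solutions have finite total dissipation whenever $r(t)$ has bounded variation and $\sup\dot r<1$.

**Further investigations.** Our results have two limitations. First, outside the cyclicity sets we prove only $D_i\ge0$. Second, $L_i$ and $\Phi_i$ are built from the waves and are not explicit in general. Theorem 2.5 reduces stability to the sign of $r'(a)$, but does not determine that sign. In particular, we do not obtain a computer-free proof of Jones' uniqueness conjecture, which was settled in [7].

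## 3 Local continuation

We work with the linear chain

$$\dot y_j=a_j(t)y_j+b_j(t)y_{j+1}.\tag{3.1}$$

**Lemma 3.1.** *Let the coefficients of (3.1) be uniformly bounded, and let $y_j$ grow at most linearly in $j\ge j_0$, locally uniformly in $t$. If $y_j(t_0)=0$ for all $j\ge j_0$, then $y_j\equiv0$ for all $j\ge j_0$.*

*Proof.* Apply Gronwall's inequality to $\sup_{j\ge j_0}2^{-j}|y_j(t)|$. ∎

Fix a wave $U$ with a period $T$. Adding a multiple of $T$, we may take $r>0$. From now on, $a_j$ and $b_j$ are $\partial_1f_j$ and $\partial_2f_j$ evaluated along $U$. Then $V:=\dot U$ solves (3.1).

Since $b_j\ne0$, a zero of $y_j$ has order $k$ exactly when $y_j,\dots,y_{j+k-1}$ vanish there and $y_{j+k}$ does not.

**Lemma 3.2.** *All zeros of $V_j$ are simple, and the zeros of $V_j$ and $V_{j+1}$ alternate.*

*Proof.* By Lemma 3.1 the zeros have finite order. Let $N_j\ge2$ be their number per period, counted with multiplicity. A zero of order $k$ of $V_j$ has order $k-1$ for $V_{j+1}$. Rolle's theorem, applied to $e^{-\int a_j}V_j$, gives a further zero of $V_{j+1}$ strictly between consecutive zeros of $V_j$. Hence $N_{j+1}\ge N_j$.

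Since $N_{j+n}=N_j$, equality holds throughout. Thus each gap contains exactly one further zero, and it is simple. The maximal orders therefore satisfy $k_{j+1}=\max(k_j-1,1)$. Periodicity in $j$ forces $k_j=1$. ∎

The next lemma treats variations that change both the period and the delay.

**Lemma 3.3.** *Let $Z$ solve (3.1) for all $j\in\mathbb Z$, and suppose that, for some $\vartheta,\varrho\in\mathbb R$,*

$$Z_j(t+T)=Z_j(t)-\vartheta V_j(t),\qquad Z_{j+n}(t)=Z_j(t-r)-\varrho V_j(t-r).\tag{3.2}$$

*If $Z$ is not a multiple of $V$, then $W_j:=Z_jV_{j+1}-Z_{j+1}V_j$ has no zeros.*

*Proof.* Put $Y^c=Z+cV$. Then

$$Y^c_j(t+T)=Y_j^{c-\vartheta}(t),\qquad Y^c_{j+n}(t)=Y_j^{c-\varrho}(t-r).\tag{3.3}$$

For almost every $c$, all zeros of all $Y_j^c$ are simple. Where $V_j\ne0$, this is Sard's theorem for $Z_j/V_j$. At a zero of $V_j$, the derivative $\dot Y^c_j$ vanishes for only one $c$.

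*Step 1: For almost every $c$, the product $\sigma_jY^c_jY^c_{j+1}$ changes from negative to positive at each zero of $Y_j^c$, and from positive to negative at each zero of $Y^c_{j+1}$.*

The first assertion is immediate from (3.1). For the second, call a function $\psi(c)$ *balanced* if it is locally integrable and takes one constant value for all large $|c|$. Then

$$\int(\psi(c-s)-\psi(c))\,dc=0\qquad\text{for every }s.$$

Let $N_j(I,c)$ count the zeros of $Y^c_j$ in a bounded interval $I$, at whose endpoints $V_j\ne0$. This function of $c$ is balanced. Indeed, for large $|c|$ it equals the number of zeros of $V_j$ in $I$. Local integrability follows from the area formula, because $Z_j/V_j$ is smooth apart from finitely many simple poles.

Choose $\alpha$ with $V_j(\alpha)\ne0$ for $0\le j\le n$. Set $I=[\alpha,\alpha+T)$ and $I'=[\alpha-r,\alpha)$. By (3.3),

$$N_n(I,c)=N_0(I-r,c-\varrho),\qquad N_0(I-r,c)-N_0(I,c)=N_0(I',c)-N_0(I',c-\vartheta).$$

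Hence $\int(N_n(I,c)-N_0(I,c))\,dc=0$.

Let $s_j(t,c)$ be the indicator of $\sigma_jY^c_j(t)Y_{j+1}^c(t)<0$. Let $B_j(c)$ count the zeros of $Y_{j+1}^c$ in $I$ at which $s_j$ jumps from $1$ to $0$. Adding all jumps in $I$ gives, for almost every $c$,

$$s_j(\alpha,c-\vartheta)-s_j(\alpha,c)=N_{j+1}(I,c)-N_j(I,c)-2B_j(c).$$

The function $s_j(\alpha,\cdot)$ is balanced. Summing over $0\le j<n$ and integrating in $c$, we obtain $B_j=0$ almost everywhere. By (3.3), the conclusion extends to all times and all $j$.

*Step 2: $W_j$ has no zeros.*

Suppose that $W_j(t_0)=0$, say with $t_0=0$. Since $(V_j,V_{j+1})\ne0$, some $Y=Y^{c_0}$ satisfies $Y_j(0)=Y_{j+1}(0)=0$.

The numbers $Y_l(0)$, $l\ge j$, cannot all vanish. Otherwise Lemma 3.1 and (3.2) would give $\varrho=0$ and $Y\equiv0$. After increasing $j$, we may thus assume that $Y_{j+2}(0)\ne0$. With $b=b_j(0)$ and some $\kappa\ne0$, we then have

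$$Y_{j+1}(t)=\kappa t+O(t^2),\qquad Y_j(t)=\tfrac12b\kappa t^2+O(t^3).$$

We apply Step 1 to $Y+\varepsilon V$ for suitable small $\varepsilon\ne0$.

If $V_j(0)\ne0$, choose $\varepsilon$ so that $\varepsilon V_j(0)$ has the sign of $b\kappa$. Then $Y_j+\varepsilon V_j$ has that sign on a fixed neighbourhood of $0$. In this neighbourhood, $Y_{j+1}+\varepsilon V_{j+1}$ has a zero with slope close to $\kappa$. There the product in Step 1 changes from negative to positive, a contradiction.

If $V_j(0)=0$, then $\dot V_j(0)\ne0$ and $V_{j-1}(0)\ne0$. So $Y_j+\varepsilon V_j$ vanishes at $0$ and at some $t_\varepsilon\ne0$ with $t_\varepsilon=O(\varepsilon)$. Between these two zeros, $Y_{j-1}+\varepsilon V_{j-1}$ does not vanish. This is clear if $Y_{j-1}(0)\ne0$, and otherwise the function equals $\varepsilon V_{j-1}(0)+O(\varepsilon^2)$ there. Thus the zeros fail to alternate, again contradicting Step 1. ∎

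**Lemma 3.4 (Continuation).** *Let $U$ be a wave such that $U_0$ has a maximum at $t=0$. Then $U$ belongs to a smooth family of waves $U^a$, with $a$ in an open interval $J$, periods $T(a)$ and delays $r(a)$, such that $U^a_0(0)=a$ and $\dot U_0^a(0)=0$. Every map*

$$G_i(t,a):=(U_i^a(t),U^a_{i+1}(t))$$

*is a local diffeomorphism.*

*Proof.* For the $1$-periodic profile $X(\theta)=U(T\theta)$ and the unknowns $(X,T,r)$, we solve

$$X_i'=Tf_i(X_i,X_{i+1}),\qquad X_n=X_0(\cdot-r/T),\qquad X_0'(0)=0,\qquad X_0(0)=a.$$

For each $k\ge0$, this system is given by a $C^1$ map from $C^{k+1}(\mathbb R/\mathbb Z,\mathbb R^n)\times\mathbb R^2$ to $C^k(\mathbb R/\mathbb Z,\mathbb R^n)\times\mathbb R^2$. Its derivative is a compact perturbation of an isomorphism.

An element $(\Xi,\vartheta,\varrho)$ of the kernel gives a solution

$$Z_i(t)=\Xi_i(t/T)-\vartheta tV_i(t)/T,\qquad 0\le i<n,$$

of (3.1), extended to all indices by (3.2). Since $Z_0(0)=V_0(0)=0$, we have $W_0(0)=0$. Lemma 3.3 yields $Z=cV$, and hence $\vartheta=\varrho=0$. Finally, $\dot Z_0(0)=0\ne\dot V_0(0)$ gives $c=0$. So the derivative is invertible.

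The implicit function theorem now gives a branch of solutions. The invertibility argument applies at each of its points and for each $k$, so the branch is $C^1$ with values in every $C^k$. Repeated differentiation of the equation in $a$ shows that it is smooth.

The variation $Z=\partial_aU^a$ satisfies (3.1) and (3.2) with $\vartheta=T'(a)$ and $\varrho=r'(a)$. It is not a multiple of $V$, because $Z_0(0)=1$. By Lemma 3.3, $\det DG_i=-W_i\ne0$. ∎

## 4 Proof of Proposition 2.1 and Theorems 2.2, 2.3, and 2.4

Fix a family from Lemma 3.4 and a weight $0\le\chi\in C_c^\infty(J)$. On the annulus

$$\mathbb A=\{(t,a):t\in\mathbb R/T(a)\mathbb Z,\ a\in J\}$$

consider the measure $dm=\chi(a)\,dt\,da$. We regard $U_i$ and $\dot U_i$ as functions on $\mathbb A$.

Each $U_i$ is a submersion. Hence $m=\int m_{i,u}\,du$ for a unique weakly continuous family of measures $m_{i,u}$ on the level curves $\{U_i=u\}$. Concretely, a partition of unity splits $m$ into finitely many pieces, each with a smooth compactly supported density $\rho(u',v')$ in the coordinates $(u',v')=(U_i,U_{i+1})$. Such a piece contributes $\rho(u,v')\,dv'$ to $m_{i,u}$ and $\rho(u',v)\,du'$ to $m_{i+1,v}$.

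Define

$$L_i(u,p)=\int|p-\dot U_i|\,dm_{i,u},\qquad\Phi_i(u,v)=-\frac{\sigma_i}2\int\operatorname{sgn}(u-U_i)\operatorname{sgn}(v-U_{i+1})\,dm.\tag{4.1}$$

These functions are $n$-periodic in $i$, because $(t,a)\mapsto(t-r(a),a)$ preserves $m$. The function $\Phi_i$ is smooth, being a convolution with a smooth compactly supported density.

Since $\partial_2f_i\ne0$, the pair $(U_i,\dot U_i)$ also gives local coordinates on $\mathbb A$. So

$$L_i(u,p)=\int|p-q|\,\tilde\rho_i(u,q)\,dq$$

with $0\le\tilde\rho_i\in C_c^\infty$. Thus $L_i$ is smooth and convex in $p$. Moreover, $\partial_2^2L_i=2\tilde\rho_i$ is positive at $(U^a_i(t),\dot U_i^a(t))$ whenever $\chi(a)>0$.

**Lemma 4.1 (Crossing identity).** *The functions (4.1) satisfy $\partial_2L_i(u,f_i(u,v))=-\partial_1\Phi_i(u,v)$, and the expression (2.1) equals*

$$D_i(u,v,p)=2\int\big[\sigma_i\operatorname{sgn}(u-U_i)\,(p-\dot U_{i+1})\big]_+\,dm_{i+1,v}.\tag{4.2}$$

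*Proof.* Write $f=f_i(u,v)$ and $\sigma=\sigma_i$. Differentiating (4.1) gives

$$\partial_1\Phi_i=-\sigma\int\operatorname{sgn}(v-U_{i+1})\,dm_{i,u},\qquad\partial_2\Phi_i=-\sigma\int\operatorname{sgn}(u-U_i)\,dm_{i+1,v}.$$

On $\{U_i=u\}$ we have $\dot U_i=f_i(u,U_{i+1})$. Monotonicity therefore gives

$$\operatorname{sgn}(f-\dot U_i)=\sigma\operatorname{sgn}(v-U_{i+1}).$$

This proves the first assertion, and also

$$L_i(u,f)+f\,\partial_1\Phi_i=-\sigma\int\operatorname{sgn}(v-U_{i+1})\,\dot U_i\,dm_{i,u}.\tag{4.3}$$

Let $s_\delta$ be a mollification of $\operatorname{sgn}$. By periodicity in $t$,

$$\int\partial_t\big[s_\delta(u-U_i)\,s_\delta(v-U_{i+1})\big]\,dm=0.$$

Letting $\delta\to0$ in the coordinates above, we obtain

$$\int\operatorname{sgn}(v-U_{i+1})\,\dot U_i\,dm_{i,u}+\int\operatorname{sgn}(u-U_i)\,\dot U_{i+1}\,dm_{i+1,v}=0.\tag{4.4}$$

Substituting (4.3) and (4.4) into (2.1) yields

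$$D_i=\int\Big(|p-\dot U_{i+1}|+\sigma\operatorname{sgn}(u-U_i)(p-\dot U_{i+1})\Big)\,dm_{i+1,v}.$$

This is (4.2), since $U_i\ne u$ almost everywhere for $m_{i+1,v}$. ∎

**Lemma 4.2.** *For the functions (4.1), the following hold.*

1. *Every wave or equilibrium $x$, at any delay, satisfies $D_i(x_i,x_{i+1},\dot x_{i+1})\equiv0$.*
2. *If $D_i(u,v,p)=0$ and $(u,v)=G_i(t,a)$ with $\chi(a)>0$, then $p=\dot U^a_{i+1}(t)$.*

*Proof.* Along any solution, (2.1) reads

$$D_i=L_{i+1}(x_{i+1},\dot x_{i+1})-L_i(x_i,\dot x_i)-\frac d{dt}\Phi_i(x_i,x_{i+1}).$$

Summing over $0\le i<n$ and using $L_n=L_0$ gives (2.2). Integration over a period proves part 1, because $D_i\ge0$.

For part 2, follow the level curve $\{U_{i+1}=v\}$ through $(t,a)$. The function $u-U_i$ changes sign there, since $G_i$ is a local diffeomorphism. If $p\ne\dot U^a_{i+1}(t)$, the integrand in (4.2) is positive on one side of $(t,a)$, and so $D_i>0$. ∎

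**Proof of Proposition 2.1 and Theorem 2.2.** By Lemma 3.4, the sets $\mathcal C_i$ are open.

Suppose that two waves $x$ and $U$ satisfy $(x_i,x_{i+1})(t_0)=(U_i,U_{i+1})(t_1)$. Apply Lemma 4.2 to the family through $U$, with a weight that is positive at $U$. We obtain $\dot x_{i+1}(t_0)=\dot U_{i+1}(t_1)$, and hence $x_{i+2}(t_0)=U_{i+2}(t_1)$. By induction, all components $j\ge i$ agree at these times.

The differences solve a chain of the form (3.1), so Lemma 3.1 gives $x_j(t_0+\cdot)=U_j(t_1+\cdot)$ for $j\ge i$. The two delays then agree modulo the minimal period, and all components coincide. Therefore $g_i$ is well defined. It is smooth because it equals $\dot U_{i+1}\circ G_i^{-1}$ locally.

Now choose countably many families and weights such that, for each $i$, the open sets $G_i(\{\chi>0\})$ cover $\mathcal C_i$. Add the corresponding functions (4.1) with positive coefficients. We take the coefficients so small that the series converge with all derivatives on compact sets. If there is no wave, all sums are zero.

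The relations in Theorem 2.2 are linear in $(L_i,\Phi_i)$. So properties 1 and 2 follow from Lemma 4.1. Property 3 follows from Lemma 4.2 and the positivity of $\partial_2^2L_i$ noted after (4.1). The identity (2.2) follows from (2.1) as before.

Along a wave or an equilibrium, the nonnegative function $D_i$ vanishes, and hence so does its gradient. The equation $\partial_pD_{i-1}=0$ and property 2 give

$$\partial_2\Phi_{i-1}(U_{i-1},U_i)=\partial_2L_i(U_i,\dot U_i)=-\partial_1\Phi_i(U_i,U_{i+1}).\tag{4.5}$$

Differentiating property 2 in $v$ shows that

$$\sigma_i\,\partial_1\partial_2\Phi_i<0\quad\text{on }\mathcal C_i.\tag{4.6}$$

Finally, differentiating $\partial_2L_{i+1}(v,g_i(u,v))=\partial_2\Phi_i(u,v)$ in $u$ gives $\sigma_i\partial_1g_i<0$. ∎

**Remark 4.3.** By Proposition 2.1 and Lemma 3.2, $(U_i,U_{i+1})$ is a regular simple closed curve whose tangent passes through the four quadrants in cyclic order. The theorem of turning tangents shows that $\dot U_i$ has exactly two zeros per minimal period; compare [13, Theorem 7.1]. So the parameter $a$ in Lemma 3.4 is the amplitude.

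**Proof of Theorem 2.3.** The characteristic equation of an equilibrium $\xi$ is

$$\prod_i(\lambda-a_i)=e^{-\lambda r}\prod_ib_i,$$

where $a_i$ and $b_i$ are the partial derivatives of $f_i$ at $\xi$. If $\gamma<1$ and all $a_i<0$, comparing moduli excludes $\operatorname{Re}\lambda\ge0$. Then $\xi$ is asymptotically stable for every $r$.

*Step 1: If $\gamma>1$, then $\mathcal C_0$ contains a punctured neighbourhood of $(\xi_0,\xi_1)$.*

There is a unique $\omega>0$ with $\prod|\mathrm i\omega-a_i|=\prod|b_i|$. Choose $r_*>0$ so that $\mathrm i\omega$ is a root. Then $\pm\mathrm i\omega$ are the only roots on the imaginary axis. The number

$$S=r_*+\sum_i(\mathrm i\omega-a_i)^{-1}$$

has negative imaginary part. So the root is simple, and $d\lambda/dr=-\mathrm i\omega/S$ has positive real part.

The Hopf bifurcation theorem [5, Chapter 11] gives a continuous family of waves shrinking to $\xi$, tangent to the critical eigenspace. The ratio $(\mathrm i\omega-a_0)/b_0$ of the first two components of the eigenfunction is not real. Hence the curves $(U_0,U_1)$ are asymptotically nondegenerate ellipses around $(\xi_0,\xi_1)$. By homotopy invariance of the winding number, they cover a punctured neighbourhood.

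*Step 2: Conclusion.*

Let $x$ be a bounded entire solution with constant $\mathcal E_r$, so that $D_0\equiv0$ along $x$. While $(x_0,x_1)$ lies in $\mathcal C_0$, it solves

$$\dot u=f_0(u,v),\qquad\dot v=g_0(u,v).$$

The orbits of this system are closed curves in the open set $\mathcal C_0$. So if $(x_0,x_1)$ meets $\mathcal C_0$, then $x_0$ is periodic, and hence so is $x$.

Suppose now that $(x_0,x_1)$ never meets $\mathcal C_0$. We use the Poincaré–Bendixson theorem: the $\omega$-limit set of a bounded solution of (1.2) is a periodic orbit or contains an equilibrium. See [13, Theorem 2.1] for $r>0$ and [14] for $r=0$.

The $\alpha$-limit set of $x$ is compact and invariant, so it contains a periodic orbit or an equilibrium $\xi$. A periodic orbit is impossible, since $\mathcal C_0$ is open. If $\xi$ is asymptotically stable, then $x\equiv\xi$. Otherwise $\gamma>1$. The continuous curve $(x_0,x_1)$ then comes arbitrarily close to $(\xi_0,\xi_1)$ while avoiding a punctured neighbourhood of it. So it is constant, and again $x\equiv\xi$.

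Thus $\mathcal E_r$ drops strictly along every connecting orbit, which excludes cycles. ∎

**Proof of Theorem 2.4.** Let $r>0$. A state is critical if and only if $\varphi$ solves the Euler–Lagrange equation of $L_0$ and

$$\begin{aligned}\partial_2L_0(u_0,\dot\varphi(0))&=-\partial_1\Phi_0(u_0,u_1),\\ \partial_2\Phi_{i-1}(u_{i-1},u_i)&=-\partial_1\Phi_i(u_i,u_{i+1}),\qquad0<i<n,\\ \partial_2\Phi_{n-1}(u_{n-1},u_n)&=\partial_2L_0(u_n,\dot\varphi(-r)).\end{aligned}\tag{4.7}$$

Periodic solutions and equilibria satisfy (4.7) by (4.5). Along them, $\partial_vD_{i-1}=0$ and property 2 give

$$\partial_1L_i(U_i,\dot U_i)=\frac d{dt}\partial_2\Phi_{i-1}(U_{i-1},U_i)=\frac d{dt}\partial_2L_i(U_i,\dot U_i).$$

This is the Euler–Lagrange equation.

Conversely, take a critical point with $(u_0,u_1)=(U_0,U_1)(0)$, where $U$ is a wave with delay $\tilde r$. The function $\partial_2L_i(U_i(t),\cdot)$ is nondecreasing and has positive derivative at $\dot U_i(t)$. So it takes the value $\partial_2L_i(U_i(t),\dot U_i(t))$ only at $\dot U_i(t)$. Comparing (4.7) with (4.5), and using property 2, we obtain successively

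$$\dot\varphi(0)=\dot U_0(0),\qquad u_{i+1}=U_{i+1}(0)\quad(0<i<n),\qquad\dot\varphi(-r)=\dot U_n(0).$$

Near the curve $(U_0,\dot U_0)$ we have $\partial_2^2L_0>0$, so the Euler–Lagrange equation is a regular second-order ODE there. Hence $\varphi=U_0$ on $[-r,0]$. It follows that

$$(U_0,\dot U_0)(-r)=(U_n,\dot U_n)(0)=(U_0,\dot U_0)(-\tilde r).$$

By Proposition 2.1, $r\equiv\tilde r$ modulo the period. So $U$ solves (1.2) at the delay $r$.

For $r=0$, the critical point equations are the middle line of (4.7) for all $i$ modulo $n$. The same induction gives $(U_n,U_{n+1})(0)=(U_0,U_1)(0)$, and hence $\tilde r\equiv0$. ∎

## 5 Proof of Theorem 2.5

Write $V=\dot U$, $Z=\partial_aU^a$ and $r'=r'(a)$. By Lemma 3.2, the zeros of $V$ alternately enter and leave the window $[t-r,t]$. Their number in the window thus alternates between two consecutive integers, and by Remark 4.3 its time average is $2r/T$. So the larger value is $N$.

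Place the time origin just after a zero has entered. Then $V$ has zeros $t_1<\dots<t_N$ in $(-r,0)$, and

$$\sigma V(0)V(-r)>0.\tag{5.1}$$

Let $Q$ be the Hessian of $\mathcal E_r$ at $U$, extended to $H=H^1[-r,0]$. With subscripts denoting partial derivatives along $U$, and $A=L_{pp}>0$,

$$Q(y)=\int_{-r}^0\big(A\dot y^2+2L_{up}y\dot y+L_{uu}y^2\big)\,ds+\Phi_{uu}y(0)^2+2\Phi_{uv}y(0)y(-r)+\Phi_{vv}y(-r)^2.$$

*Step 1: The index of $Q$.*

Put $\Pi y=A\dot y+L_{up}y$. Both $V$ and $Z$ solve the linearized Euler–Lagrange equation, so $w=V\,\Pi Z-Z\,\Pi V$ is constant. At a maximum of $U$ we have $V=0$, $Z=1$ and $\dot V<0$. Hence $w>0$, and

$$-Z(t_k)\,\Pi V(t_k)=w\qquad\text{for all }k.$$

Define $\ell_k(y)=y(t_k)/Z(t_k)$.

The next components of $V$ and $Z$ are $V_1=V(\cdot-r)$ and $Z_1=(Z-r'V)(\cdot-r)$. Differentiating (4.5) in $t$ and in $a$ shows that $y=V$ and

$$y_*:=\begin{cases}Z-r'V&\text{on }[-r,t_1],\\ Z&\text{on }[t_1,0]\end{cases}$$

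both satisfy the natural boundary conditions

$$\Pi y(0)=-\Phi_{uu}y(0)-\Phi_{uv}y(-r),\qquad\Pi y(-r)=\Phi_{uv}y(0)+\Phi_{vv}y(-r).$$

For $1\le k<N$, let $e_k$ equal $V$ on $[t_k,t_{k+1}]$ and zero elsewhere. Integration by parts gives, for all $y\in H$,

$$Q(V,y)=0,\qquad Q(y_*,y)=wr'\ell_1(y),\qquad Q(e_k,y)=w\big(\ell_k(y)-\ell_{k+1}(y)\big).\tag{5.2}$$

Let $H_0=\{y:\ell_k(y)=0\text{ for all }k\}$. For $y\in H_0$ and $\eta=y/V$, Picone's identity gives

$$Q(y)=\int_{-r}^0AV^2\dot\eta^2\,ds-\Phi_{uv}V(0)V(-r)\big(\eta(0)-\eta(-r)\big)^2.$$

No terms arise at the points $t_k$, because $y^2=o(|t-t_k|)$ there. By (4.6) and (5.1), we have $Q\ge0$ on $H_0$. The null space on $H_0$ is $E\oplus\mathbb RV$, where $E=\operatorname{span}\{e_k\}$.

By (5.2), the $Q$-orthogonal complement of $E$ is $H_1=H_0\oplus\mathbb Ry_*$, and

$$Q(y+sy_*)=Q(y)+wr's^2\qquad\text{for }y\in H_0.\tag{5.3}$$

Choose $h_k\in H$ with $Q(e_j,h_k)=\delta_{jk}$. On the span of all $e_k$ and $h_k$, the form $Q$ is nondegenerate with signature $(N-1,N-1)$. The $Q$-orthogonal complement of this span is a complement of $E$ in $H_1$.

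Together with (5.3), this shows that $Q$ has index $N-1$ if $r'\ge0$, and index $N$ if $r'<0$. Its kernel is $\mathbb RV$ if $r'\ne0$, and $\operatorname{span}\{V,Z\}$ if $r'=0$.

*Step 2: The index equals the unstable dimension.*

Let $M$ be the monodromy operator of the linearized DDE on $H$. A power of $M$ is compact, and its nonzero eigenvalues are the Floquet multipliers. We complexify $H$ and extend $Q$ as a Hermitian form.

Over $\mathcal C$, the function $D$ vanishes to second order on the graph $p=g(u,v)$, with $\partial_p^2D=L_{pp}$. Differentiate the integrated form of (2.2) twice with respect to the initial data. Since $U$ is critical, the second variation of the solution drops out, and we obtain

$$Q(M^ky)=Q(y)-\int_0^{kT}A(t-r)\,|\mathcal Ry(t)|^2\,dt,\tag{5.4}$$

where

$$\mathcal Ry(t):=\dot y(t-r)-\partial_1g\,y(t)-\partial_2g\,y(t-r).$$

This holds first for $C^1$ initial data, and then on $H$ by density.

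If $\mathcal Ry=0$ on a half-line, then $(y(t),y(t-r))$ solves the linearized planar system there. So it equals $\alpha(V,V_1)+\beta(Z,Z_1)$. Comparing the two components gives $y=\alpha V+\beta Z$ and $\beta r'=0$. Hence the initial datum $y$ lies in $\ker Q$. Note that $\ker Q$ is $M$-invariant, and that $M$ has only the eigenvalue $1$ on it.

Split $H=E^u\oplus E^c\oplus E^s$ according to $|\mu|>1$, $|\mu|=1$ and $|\mu|<1$.

- If $|\mu|=1$ and $(M-\mu)y\in\ker Q$, then $Q(M^ky)=Q(y)$ for all $k$. So $\mathcal Ry=0$ and $y\in\ker Q$. Induction along Jordan chains gives $E^c=\ker Q$.
- If $y\in E^s$, then (5.4) gives $Q(y)\ge\lim_kQ(M^ky)=0$.
- If $y\in E^u$, then (5.4) in backward time gives $Q(y)=-\int_{-\infty}^0A(t-r)|\mathcal Ry|^2\,dt$. This is negative unless $y\in\ker Q\cap E^u=\{0\}$.

Thus $Q$ is negative definite on $E^u$ and nonnegative on $E^c\oplus E^s$, so its index is $\dim E^u$. The orbit is hyperbolic exactly when $\dim E^c=1$, that is, when $r'\ne0$. Finally, the analogue of (5.4) between any two phases shows that the index cannot decrease along the orbit. By periodicity it is the same at every phase. ∎

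## 6 Proof of Theorem 2.6

A wave satisfies $\dot U(t)=-h(U(t-r))$. By Lemma 3.2 and Remark 4.3, $U$ has exactly two zeros per period, and both are simple. So its range is $[-m,a]$ with $a,m>0$.

The curve $(U(t),U(t-r))$ consists of two graphs over $[-m,a]$, one on each side of the horizontal axis. By Proposition 2.1, these curves are nested, and there is at most one for each amplitude. In particular, *a larger wave passes each level with greater speed than a smaller one*.

The equilibrium $0$ has $\gamma=\infty$. By Step 1 in the proof of Theorem 2.3, all small amplitudes occur, and the corresponding waves shrink to $0$. Let $(0,a_*)$ be the maximal interval of amplitudes that occur.

*Step 1: A priori bounds.*

Comparison with one fixed small wave gives $\delta,c>0$ such that all larger waves satisfy $|\dot U|\ge c$ wherever $|U|\le\delta$. Let $h_\delta=\min|h(\pm\delta)|$. Since

$$\int_0^T|h(U)|\,dt=\int_0^T|\dot U|\,dt=2(a+m),$$

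we have

$$T\le4\delta/c+2(a+m)/h_\delta.\tag{6.1}$$

Take the delay in $(0,T)$. Then $r$ is the time from the upward zero of $U$ to its maximum. It is also the time from the downward zero to the minimum. During the latter interval, $U(t-r)$ is positive, and it exceeds $\delta$ except for a time of at most $2\delta/c$. The former interval is analogous. Therefore

$$\min(a,m)\ge h_\delta\,(r-2\delta/c),\qquad a\le r\,|h(-m)|,\qquad m\le r\,h(a).$$

Thus a bound on either $a$ or $m$ bounds $r$, and then bounds the other one.

*Step 2: All amplitudes occur.*

Suppose that $a_*<\infty$. By Step 1 and (6.1), the quantities $m$, $r$ and $T$ stay bounded as $a\to a_*$. The speeds are bounded too, so $T$ stays away from zero. The Arzelà–Ascoli theorem gives a wave of amplitude $a_*$. Lemma 3.4 continues it beyond $a_*$, a contradiction. So $a_*=\infty$, and Step 1 shows that $m\to\infty$ as $a\to\infty$.

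*Step 3: The curves fill the punctured plane.*

Fix $(u_0,v_0)\ne0$. Each curve also consists of two graphs $u=u_\pm(v)$, with $u_+(0)=a$ and $u_-(0)=-m$. Along them,

$$\frac{du}{dv}=-\frac{h(v)}{\dot U(t-r)},$$

where $\dot U(t-r)$ is the velocity of the wave at the level $v$. For $|v|\le|v_0|$ and large $a$, comparison with one fixed large wave bounds this velocity away from zero. Hence

$$u_+(v_0)=a+O(1),\qquad u_-(v_0)=-m+O(1).$$

So $(u_0,v_0)$ lies inside the curve for large $a$, and outside it for small $a$. By continuity it lies on one of the curves. This proves $\mathcal C=\mathbb R^2\setminus\{0\}$.

Points near the origin lie on small waves, so $g$ tends to $0$ there. The function $D(0,0,\cdot)$ is convex and nonnegative, and it vanishes at $p=0$. Its second derivative $\partial_2^2L(0,p)$ is positive for all small $p\ne0$, by property 3 of Theorem 2.2. Hence $D(0,0,p)>0$ for $p\ne0$. Away from the origin, the assertion on $D$ is property 3 itself. ∎
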